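# A Maximal Repair of the Inconsistent Labelling Problem of Stubborn Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical stubborn set conditions do not preserve stutter-trace equivalence. Neele, Valmari and Willemse repaired them by strengthening the commutation condition. We prove the same conclusion from strictly weaker hypotheses, which no longer include the visibility condition. The new commutation condition asks that the two commuted paths are stutter equivalent and that the last change of label is not delayed. It is maximal: admitting any further pair of label sequences makes it unsound, already for finite deterministic systems. We also show that a weakest condition of this kind does not exist. Finally, we determine exactly which LTL formulae without the next operator are preserved by the unrepaired conditions, for both deterministic and non-deterministic systems.

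## 1. Introduction

Partial-order reduction (POR) counters the state-space explosion by exploring only a subset of the actions in each state. For *stubborn sets*, Valmari [Val92] gave conditions on these subsets that were meant to preserve LTL without the next operator (LTL$_{-X}$). Neele, Valmari and Willemse [NVW20, NVW21] discovered that they do not. The central condition, **D1**, moves an action to the front of a path, but it says nothing about the labels of the states on the new path. This is the *inconsistent labelling problem*. They replaced **D1** by a stronger condition **D1′** and proved that stutter-trace equivalence is then preserved. To our knowledge, the only later weakening of this theorem is a small variation in a footnote of [NVW21].

This leaves two questions: how much of the repair is needed, and how much is lost without it?

For the first question, the obvious candidate is to require only that the old and the new path are stutter equivalent. We show that this is unsound, because a change of label can be postponed forever. It becomes sound once the *last* change may not be delayed. With the resulting condition, **D1\***, the visibility condition **V** can be dropped and two other conditions can be relaxed (Theorem 4.1). The smallest permitted reduction can be exponentially smaller than under the conditions of [NVW21].

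One would like to call **D1\*** the weakest condition on the labels of the two paths. We prove that no such condition exists (Theorem 5.4). However, **D1\*** is maximal: it cannot be relaxed by even one pair of label sequences (Theorem 5.2).

For the second question, it was known that the unrepaired conditions preserve the set of reachable labels [NVW21, Theorem 6.1]. We show that no LTL$_{-X}$ formula other than an invariant is preserved in general. For deterministic systems, such as Petri nets, a strictly larger class is preserved, and we characterise it as well (Theorems 6.1 and 6.2).

Section 2 fixes the terminology, and Section 3 gives the counter-example to the obvious candidate. We introduce the new conditions and prove them correct in Section 4, and study their optimality in Section 5. Section 6 treats the unrepaired conditions. Related work is discussed in Section 7, and Section 8 concludes.

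## 2. Preliminaries

### 2.1. Transition Systems and Traces

Fix a non-empty set $AP$ of atomic propositions. Its subsets are called *labels*. A *labelled state transition system* (LSTS) $TS=(S,\to,\hat s,L)$ over a set $Act$ of actions has states $S$, transitions ${\to}\subseteq S\times Act\times S$, an initial state $\hat s$ and a labelling $L:S\to 2^{AP}$. It is *deterministic* if every state has at most one successor per action.

An LSTS comes with a set of *invisible* actions, whose transitions never change the label. All other actions are *visible*. A path is *initial* if it starts in $\hat s$. It is *complete* if it is infinite or ends in a *deadlock*, that is, a state in which no action is enabled. Its *length* is its number of transitions, and its *trace* is its sequence of labels.

A word $u=u_0u_1\dots$ of labels *changes at position* $i$ if $u_{i-1}\neq u_i$. For finite $u$, let $\mathrm{last}(u)$ be the largest such position, or $0$ if there is none. The *no-stutter trace* $\mathrm{nostut}(u)$ consists of $u_0$ and the letters at which $u$ changes. Two words are *stutter equivalent*, written $u\simeq v$, if both are finite or both are infinite, and $\mathrm{nostut}(u)=\mathrm{nostut}(v)$. We apply these notions to paths via their traces. Two LSTSs are *stutter-trace equivalent* if each complete initial path of either one is stutter equivalent to a complete initial path of the other.

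### 2.2. Stubborn Sets

A *reduction function* $r:S\to2^{Act}$ induces the *reduced LSTS* $TS_r$. This is the part of $TS$ reachable from $\hat s$ by transitions $s\xrightarrow{a}s'$ with $a\in r(s)$. As in [NVW21], **we assume throughout that its set of states $S_r$ is finite**. No such assumption is made about $TS$.

An *outside path* from $s$ is a finite path from $s$ that has no action in $r(s)$. A *key action* is an action of $r(s)$ that is enabled at the end of every outside path from $s$, including the empty one. An *exit path* from $s$ is a path
$$\pi\;=\;s\xrightarrow{a_1}s_1\xrightarrow{a_2}\cdots\xrightarrow{a_n}s_n\xrightarrow{a}s_n'\qquad(n\ge0,\quad a_1,\dots,a_n\notin r(s),\quad a\in r(s)).$$
A *swap* of $\pi$ is a path with the same end points of the form
$$\rho\;=\;s\xrightarrow{a}s_0'\xrightarrow{a_1}s_1'\xrightarrow{a_2}\cdots\xrightarrow{a_n}s_n'.$$
We write $\rho^-$ for $\rho$ without its first transition. Similarly, $v^-$ is the word $v$ without its first letter.

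The known conditions are as follows. All but **L** are imposed on every $s\in S_r$.

- **D1** Every exit path from $s$ has a swap.
- **D1′** Every exit path from $s$ has a swap such that, if $a$ is invisible, $s_i\xrightarrow{a}s_i'$ for $1\le i<n$.
- **D2w** If $s$ is not a deadlock, it has a key action.
- **V** If some enabled action of $r(s)$ is visible, all visible actions are in $r(s)$.
- **I** If some invisible action is enabled in $s$, there is an invisible key action.
- **L** For each visible action $b$, each cycle of $TS_r$ has a state $t$ with $b\in r(t)$.

We call **D1**, **D2w**, **V**, **I** and **L** the *classical conditions*. The stubborn sets are *strong* if, in addition, every enabled action of $r(s)$ is a key action. The result that we improve is the following.

**Theorem 2.1** ([NVW21, Theorems 5.2 and 5.3])**.** *Conditions **D1′**, **D2w**, **V**, **I** and **L** imply that $TS$ and $TS_r$ are stutter-trace equivalent.*

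We will use two simple facts.

**Lemma 2.2.**
1. *Assume **D2w**, **V** and **I**. If there is a non-empty outside path from $s$, then $s$ has an invisible key action.*
2. *Assume **L** and let $b$ be visible. Among any $|S_r|$ consecutive transitions of $TS_r$, one starts in a state $t$ with $b\in r(t)$.*

*Proof.* For (1), consider the first action of the path. If it is invisible, apply **I**. Otherwise, by **V**, no enabled action of $r(s)$ is visible, so the key action provided by **D2w** is invisible. For (2), these transitions contain a cycle. ∎

## 3. Counter-Example

The proof of Theorem 2.1 starts by showing that an exit path and its swap are stutter equivalent [NVW21, Lemma 5.1]. That property alone is not enough. Consider the deterministic LSTS with initial state $1$ and transitions
$$0\xrightarrow{c}1\xrightarrow{c}2\xrightarrow{c}3,\qquad 1\xrightarrow{a}0,\qquad 3\xrightarrow{a}2,$$
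$$1'\xrightarrow{c}2'\xrightarrow{c}3'\xrightarrow{c}4\xrightarrow{c}4,\qquad i\xrightarrow{k}i'\quad(i=1,2,3).$$
The proposition $q$ holds exactly in $2$, $3$, $2'$ and $3'$. The actions $a$ and $k$ are invisible. Let $r(1)=\{a,k\}$, and let $r(s)=Act$ in all other states.

The classical conditions hold, with $k$ as the key action in state $1$. Every exit path is also stutter equivalent to its swap. The only interesting one is $1\xrightarrow{cca}2$, with trace $\emptyset\{q\}\{q\}\{q\}$. Its swap $1\xrightarrow{acc}2$ has trace $\emptyset\emptyset\emptyset\{q\}$.

Nevertheless, $\Box\Diamond\neg q$ holds in $TS_r$, whose infinite paths either alternate between $1$ and $0$ or end up in $4$. It fails in $TS$, on the path with actions $cc(ac)^\omega$. Each swap hands the change of label from the first $c$ to the second. Condition **L** ensures that $c$ is taken again and again, but it is never the occurrence of $c$ that changes the label.

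This swap is the top right scenario in [NVW21, Figure 8]. It is excluded by **D1′**, but it is not one of the two scenarios identified there as problematic.

## 4. Weakening Condition D1′

We forbid the delay seen above, but only for the last change of label. Note that for $i\le n$, the $i$-th transitions of $\pi$ and of $\rho^-$ both carry the action $a_i$.

- **D1\*** Every exit path $\pi$ from $s$ has a swap $\rho$ such that $\pi\simeq\rho$ and, if $L(s_0')=L(s)$, also $\mathrm{last}(\rho^-)\le\mathrm{last}(\pi)$.
- **D2\*** Every non-empty outside path from $s$ ends in a state where some action of $r(s)$ is enabled.
- **I\*** There is an $N$ such that every outside path from $s$ of length at least $N$ ends in a state where some invisible action of $r(s)$ is enabled.

In the last two conditions, the action may depend on the path. Condition **I\*** is vacuous if the outside paths have bounded length.

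**Theorem 4.1.** *Conditions **D1\***, **D2\***, **I\*** and **L** imply that $TS$ and $TS_r$ are stutter-trace equivalent.*

We first check that this contains Theorem 2.1. Call a pair of words *rigid* if it has one of the forms
$$(u_0\dots u_nu_n,\ u_0u_0\dots u_n)\qquad\text{or}\qquad(\kappa^{n+1}\mu,\ \kappa\mu^{n+1}).$$
A swap whose pair of traces is rigid meets the requirement of **D1\***.

**Lemma 4.2.** *Conditions **D1′**, **D2w**, **V** and **I** imply **D1\***, **D2\*** and **I\***.*

*Proof.* Take an exit path and the swap given by **D1′**. If $a$ is invisible, then $L(s_0')=L(s)$ and $L(s_i')=L(s_i)$ for all $i\geq 1$, so the traces have the first rigid form. If $a$ is visible, then it is enabled in $s$ and **V** makes $a_1,\dots,a_n$ invisible. This gives the second rigid form. Condition **D2\*** is immediate from **D2w**, and **I\*** follows from Lemma 2.2(1) with $N=1$. ∎

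The footnote in [NVW21, Section 5] aims to omit the transitions $s_i\xrightarrow{a}s_i'$ when $a_1,\dots,a_n$ are all invisible. The traces are then rigid too, so that variant is also covered. Even in the presence of **V**, condition **D1\*** permits more. For example, it permits the traces $\kappa\kappa\mu\mu$ for both $\pi$ and $\rho$, where the change is brought forward from $a_2$ to $a_1$.

### 4.1. Correctness

We assume the hypotheses of Theorem 4.1 and treat three kinds of paths in turn. The first two lemmata use neither **I\*** nor the clause on the last change.

**Lemma 4.3.** *Every finite initial path $\pi$ of $TS$ is stutter equivalent to an initial path of $TS_r$. If $\pi$ ends in a deadlock, that path can be chosen to end in the same deadlock. Moreover, every deadlock of $TS_r$ is a deadlock of $TS$.*

*Proof.* We maintain an initial path $\tau$ of $TS_r$, ending in some state $t$, and a path $\sigma$ of $TS$ from $t$. Initially $\tau$ is empty and $\sigma=\pi$. If $\sigma$ is non-empty, one of two moves applies.

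- *Forward move.* If $\sigma$ has an action in $r(t)$, one of its prefixes is an exit path. Replace that prefix by its swap from **D1\***, and transfer the first transition to $\tau$.
- *Key move.* Otherwise $\sigma$ is an outside path. Extend it to an exit path by **D2\***, replace it by its swap from **D1\***, and transfer the first transition to $\tau$.

A forward move shortens $\sigma$ and keeps both its end state and $\mathrm{nostut}(\tau\sigma)$. A key move keeps the action sequence of $\sigma$ and can only extend $\mathrm{nostut}(\tau\sigma)$.

Make moves as long as $\sigma$ contains a visible action. By Lemma 2.2(2), fewer than $|S_r|$ key moves occur in a row, so the process stops. At that point $\mathrm{nostut}(\pi)$ is a prefix of $\mathrm{nostut}(\tau\sigma)=\mathrm{nostut}(\tau)$. Hence a prefix of $\tau$ is stutter equivalent to $\pi$.

If $\pi$ ends in a deadlock, make moves until $\sigma$ is empty. By **D2\***, these are all forward moves, so $\tau\simeq\pi$ and $\tau$ ends in the same state as $\pi$.

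Finally, if $t\in S_r$ has an outgoing transition in $TS$, one move applied to that transition yields an outgoing transition in $TS_r$. ∎

**Lemma 4.4.** *Every initial path of $TS$ with infinitely many changes is stutter equivalent to an initial path of $TS_r$.*

*Proof.* Let $w_0w_1\dots$ be its no-stutter trace. Let $X_j$ be the set of end states of initial paths of $TS_r$ with no-stutter trace $w_0\dots w_j$. Each $X_j$ is finite, and it is non-empty by Lemma 4.3. Each state of $X_{j+1}$ is reached from some state of $X_j$ by a path of $TS_r$ with no-stutter trace $w_jw_{j+1}$. König's lemma gives an infinite sequence of such paths that fit together. We concatenate them and prefix a path that witnesses the membership of the first state in $X_0$. ∎

**Lemma 4.5.** *Every infinite initial path $\pi$ of $TS$ with finitely many changes is stutter equivalent to an initial path of $TS_r$.*

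*Proof.* Let $t\in S_r$, let $\alpha=\alpha_1\alpha_2\dots$ be an infinite action sequence, and let $w$ be a finite word. A *witness family with bound $p$* for $(t,\alpha,w)$ consists, for infinitely many $n$, of a path $\pi_n$ of $TS$ from $t$ with actions $\alpha_1\dots\alpha_n$ such that
$$\mathrm{nostut}(\pi_n)=w\qquad\text{and}\qquad\mathrm{last}(\pi_n)\le p.$$
The triple is a *task* if it has a witness family, and its *rank* is the least possible bound. The rank $p$ is positive exactly if $w$ has more than one letter. In that case $\alpha_p$ is visible, since otherwise $p-1$ would also be a bound. The prefixes of $\pi$ show that $\hat s$, the actions of $\pi$ and $\mathrm{nostut}(\pi)$ form a task.

Given a task of rank $p$ and a witness family with bound $p$, we construct a successor task. First we obtain, for all large $n$ in the family, a transition $t\to t_n$ of $TS_r$ and a path $\sigma_n$ from $t_n$.

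*Case 1: no $\alpha_i$ is in $r(t)$.* By **I\***, the path $\pi_n$ extends to an exit path by an invisible action. This alters neither $\mathrm{nostut}$ nor $\mathrm{last}$. Let $t\to t_n$, followed by $\sigma_n$, be its swap from **D1\***. Since the action is invisible, $L(t_n)=L(t)$, and hence $\mathrm{last}(\sigma_n)\le p$. Put $\alpha'=\alpha$.

*Case 2: $i$ is the least index with $\alpha_i\in r(t)$.* The first $i$ transitions of $\pi_n$ form an exit path. Replace it by its swap from **D1\***, and split the resulting path into $t\to t_n$ and $\sigma_n$. Let $\alpha'$ be $\alpha$ without $\alpha_i$. Changes inside the swap lie at positions at most $i-1$ of $\sigma_n$, and later changes move forward by one position. So $\mathrm{last}(\sigma_n)\le\max(i,p)-1$. If $i>p$ and $L(t_n)=L(t)$, there are no later changes and **D1\*** gives $\mathrm{last}(\sigma_n)\le p$.

As $S_r$ is finite, some state $t'$ equals $t_n$ for infinitely many $n$. The corresponding paths $\sigma_n$ witness a task $(t',\alpha',w')$, where $w'=w$ if $L(t')=L(t)$, and $w'=w^-$ otherwise. Let $p'$ be its rank. The bounds above show:
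$$\text{if }L(t')=L(t)\text{ and }p>0,\text{ then }p'<p,\text{ or else }p'=p\text{ and }\alpha'_p=\alpha_p\notin r(t).\tag{$*$}$$

Iterating the construction yields an infinite initial path of $TS_r$. Each change on it removes the first letter of the current word, so from some point on the label and the word stay the same. If that word has one letter, the path has no-stutter trace $\mathrm{nostut}(\pi)$ and we are done.

Otherwise the ranks stay positive. By $(*)$ they eventually take a constant value $p$. From then on, $\alpha_p$ is one fixed visible action that is not in $r(t)$ for any state $t$ on the path. This contradicts Lemma 2.2(2). ∎

*Proof of Theorem 4.1.* Lemmata 4.3–4.5 match every complete initial path of $TS$ in $TS_r$. Conversely, every complete path of $TS_r$ is a complete path of $TS$, by the last claim of Lemma 4.3. ∎

The pigeonhole principle was applied only to states of $TS_r$. In [NVW21, Lemma 3.6] it is applied to states that may lie outside $TS_r$. The argument above shows that no finiteness assumption on $TS$ is needed.

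### 4.2. Implementation

For Petri nets, **D1\*** can be ensured by a structural test. Suppose that each proposition $q$ has the form $f_q(m)\ge h_q$, where $f_q$ is a linear function of the marking $m$. Firing a transition $t$ then adds a constant $\Delta_q(t)$ to $f_q$. Take $t$ to be invisible if $\Delta_q(t)=0$ for all $q$. In a marking $m$, let $X$ be the set of transitions outside $r(m)$, and let $Y$ be the set of enabled transitions in $r(m)$.

- **V\*** All of $X$ is invisible, or all of $Y$ is invisible, or there are $q$ and $\varepsilon\in\{1,-1\}$ such that every $t\in X\cup Y$ has $\varepsilon\Delta_q(t)\ge0$ and $\Delta_{q'}(t)=0$ for all $q'\ne q$.

The first two alternatives amount to **V**.

**Proposition 4.6.** *In this setting, **D1** and **V\*** imply **D1\***.*

*Proof.* In an exit path with a swap, $a\in Y$ and $a_1,\dots,a_n\in X$, and each $s_i'$ differs from $s_i$ by the effect of $a$. Under the first two alternatives, the traces are therefore rigid.

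Under the third, only $q$ can change, and $\varepsilon f_q$ is non-decreasing along both paths. Since the end points agree, either neither path changes or both change exactly once. So $\pi\simeq\rho$. Furthermore, $\varepsilon f_q(s_i)\le\varepsilon f_q(s_i')\le\varepsilon f_q(s_n')$, so $s_i'$ has the final label whenever $s_i$ has. Hence $\mathrm{last}(\rho^-)\le\mathrm{last}(\pi)$. ∎

**Example 4.7.** Take $n$ independent transitions, each of which moves a single token to its own output place. Let $q$ state that at least $h$ output places are marked, where $1\le h\le n$. Every transition can change $q$, so **D2w** and **V** force all $2^n$ markings to be explored.

Now let $r(m)$ contain only the first enabled transition, if there is one. Conditions **D1**, **V\*** and **D2\*** hold, while **I\*** and **L** are vacuous. Theorem 4.1 applies, and $TS_r$ has $n+1$ states.

## 5. Optimality

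A *shape* is a pair $(u,v)$ of words of the same length $n+2\ge2$ that agree in their first letter and in their last letter. The traces of an exit path and a swap always form a shape. A *criterion* is a set $R$ of shapes that contains the set $R_0$ of rigid pairs. It defines the following condition.

- **D1[$R$]** Every exit path from $s$ has a swap such that their pair of traces is in $R$.

We call $R$ *sound* if **D1[$R$]**, **D2\***, **I\*** and **L** always imply stutter-trace equivalence. Condition **D1** corresponds to the set of all shapes. Condition **D1\*** corresponds to the sound criterion
$$R^*=\{(u,v)\mid u\simeq v,\text{ and }v_0=v_1\text{ implies }\mathrm{last}(v^-)\le\mathrm{last}(u)\}.$$

### 5.1. Frames

Most of our counter-examples come from one construction. A *frame* is a finite deterministic LSTS without deadlocks over the actions $a$ and $c$, in which some states are marked as *pivots*. It must satisfy three requirements.

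1. The maximal $c$-path $s_0\xrightarrow{c}\cdots\xrightarrow{c}s_n$ from a pivot $s_0$, called its *chain*, is finite and has $n\ge1$. Chains of different pivots are disjoint.
2. On this chain, $a$ is enabled exactly in $s_0$ and $s_n$. The paths from $s_0$ with actions $c^na$ and $ac^n$ exist and end in the same state. Their traces form the *shape of the pivot*.
3. No cycle consists only of pivots.

A *lasso* is an ultimately periodic infinite word. To *attach* a lasso $y$ to a state $s$ is to add finitely many fresh states and $c$-transitions such that the $c$-path from $s$ has trace $L(s)\,y$.

To *complete* a frame, choose for each pivot a lasso, called its *tail*. Add a fresh copy $\bar s_0\xrightarrow{c}\cdots\xrightarrow{c}\bar s_n$ of its chain with the same labels, add transitions $s_i\xrightarrow{k}\bar s_i$, and attach the tail to $\bar s_n$. Put $r(s)=\{a,k\}$ in pivots and $r(s)=Act$ elsewhere. The action $k$ is invisible, $c$ is visible, and $a$ is invisible if it never changes the label.

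**Lemma 5.1.** *A completed frame is finite, deterministic and without deadlocks. It satisfies **D2w**, **I**, **D2\***, **I\*** and **L**. It satisfies **D1[$R$]** for every criterion $R$ that contains the shapes of its pivots. If $a$ is invisible, then **V** holds too, and renaming $k$ to $a$ gives strong stubborn sets that satisfy the classical conditions, with the same full and reduced traces.*

*Proof.* In states with $r(s)=Act$, the conditions on $s$ hold trivially. The outside paths from a pivot are the prefixes of its chain, so $k$ is an invisible key action. The exit path with actions $c^ik$ has a rigid swap through the copy. The only other exit paths have actions $a$ and $c^na$. By requirement 3, every cycle has a state with $r(s)=Act$, which gives **L**.

If $a$ is invisible, then $r(s)$ has no visible action in any pivot, which gives **V**. After the renaming, $r(s)=\{a\}$ in pivots, $a$ is a key action there, and the paths are otherwise unchanged. ∎

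### 5.2. Maximality

**Theorem 5.2.** *Let $(u,v)$ be a shape of length $n+2$ outside $R^*$. There are a finite deterministic LSTS without deadlocks and a reduction function that satisfy **D1[$R^*\cup\{(u,v)\}$]**, **D2w**, **D2\***, **I\*** and **L**, but for which $TS$ and $TS_r$ are not stutter-trace equivalent. Furthermore:*

1. *if $u_n=u_{n+1}$ and $v_0=v_1$, then **V** and **I** hold as well;*
2. *if $u\not\simeq v$, or $u$ changes exactly once, then $R^*$ can be replaced by $R_0$.*

*Proof.* Shapes with $n=0$ are rigid, so $n\ge1$. Let $\kappa$ and $\mu$ be the first and last letter of $u$, and choose a label $\nu\neq\mu$. We give a frame with initial state $s_0$, complete it with all tails equal to $\nu^\omega$, and apply Lemma 5.1.

*Case 1: $u\not\simeq v$.* Take $c$-paths $s_0\dots s_n$ and $t_0\dots t_n$ with traces $u_0\dots u_n$ and $v^-$. Add
$$s_0\xrightarrow{a}t_0,\qquad s_n\xrightarrow{a}t_n,\qquad t_n\xrightarrow{c}t_n.$$
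The only pivot is $s_0$, and its shape is $(u,v)$. Under the hypothesis of (1), $a$ is invisible.

The full LSTS has the trace $u\mu^\omega$. The complete initial paths of $TS_r$ have trace $v\mu^\omega$ or end in $\nu^\omega$. None of them is stutter equivalent to $u\mu^\omega$.

*Case 2: $u\simeq v$.* Then $v_0=v_1=\kappa$, and the numbers $i=\mathrm{last}(u)$ and $j=\mathrm{last}(v^-)$ satisfy $1\le i<j\le n$. In particular $u_n=\mu$. Put $d=j-i$. Take a $c$-path $z_0\dots z_{d-1}s_0\dots s_n$ with trace $\kappa^du_0\dots u_n$, and a $c$-path $t_0\dots t_{n+d}$ with trace $v^-\mu^d$. Add
$$s_0\xrightarrow{a}t_0,\qquad s_n\xrightarrow{a}t_n,\qquad t_0\xrightarrow{a}z_0,\qquad t_{n+d}\xrightarrow{a}s_n.$$
These transitions keep the label, so $a$ is invisible. The pivots are $s_0$ and $t_0$. The shape of $s_0$ is $(u,v)$, and that of $t_0$ is
$$(v^-\mu^{d+1},\ \kappa^{d+1}u_0\dots u_n).$$
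These two words are stutter equivalent, and
$$\mathrm{last}(\kappa^du_0\dots u_n)=d+i=j=\mathrm{last}(v^-\mu^{d+1}).$$
So this shape is in $R^*$. If $u$ changes exactly once, then $\kappa^du_0\dots u_n=v^-\mu^d$ and the shape is rigid.

In $TS$, the path with actions $c^n(ac^da)^\omega$ has trace $u\mu^\omega$. In $TS_r$, a complete initial path either runs forever through the cycle $s_0t_0z_0\dots z_{d-1}$, with trace $\kappa^\omega$, or ends in $\nu^\omega$. Since $u$ has a change and $\nu\ne\mu$, none is stutter equivalent to $u\mu^\omega$. ∎

Under **V**, every shape that can occur is rigid or satisfies the hypothesis of (1). So **D1\*** cannot be relaxed even if one keeps the stronger conditions **D2w**, **V** and **I** of Theorem 2.1.

Let $(u,v)$ be a shape with $u\simeq v$ whose no-stutter trace ends in $\lambda\mu$. Its *collapse* is obtained by overwriting, in both words, all letters before the last change with $\lambda$. A criterion is *closed under collapsing* if it contains the collapse of each such member. In other words, it does not withdraw its approval when earlier changes are hidden.

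**Corollary 5.3.** *$R^*$ is a maximal sound criterion. It contains every sound criterion that is closed under collapsing.*

*Proof.* Maximality follows from Theorems 4.1 and 5.2. Let $R$ be sound and closed under collapsing, and suppose that $(u,v)\in R\setminus R^*$. By Theorem 5.2(2), $u\simeq v$. The collapse of $(u,v)$ then lies in $R\setminus R^*$ and changes exactly once. This contradicts Theorem 5.2(2). ∎

### 5.3. There Is No Weakest Criterion

**Theorem 5.4.** *No sound criterion contains all sound criteria.*

*Proof.* Let $\kappa\ne\lambda$ and $P=(\kappa\lambda\kappa\kappa\kappa,\ \kappa\kappa\lambda\lambda\kappa)$. This shape delays the last change, so $P\notin R^*$. By Theorem 5.2, no sound criterion contains both $R^*$ and $P$. It therefore suffices to show that $R_0\cup\{P\}$ is sound.

All its shapes are stutter equivalent pairs, so Lemmata 4.3 and 4.4 apply. We repeat the proof of Lemma 4.5 with a different rank. For a task whose word has more than one letter, let the rank be the least $f$ such that some witness family, with any bound, has all its members change within the first $f$ transitions. By minimality, $\alpha_f$ is visible. Apply the successor construction to such a family, and let $p$ be its bound.

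In Case 1, the swap is rigid for $n\ge4$. Since the added action is invisible, $\sigma_n$ has the same trace as $\pi_n$. In Case 2, the estimate $\mathrm{last}(\sigma_n)\le\max(i,p)-1$ uses only stutter equivalence. So the successor is a task in both cases.

It remains to verify $(*)$ for the new rank. Assume $L(t')=L(t)$.

- In Case 1, the traces are unchanged, so the rank does not increase. Also $\alpha'_f=\alpha_f\notin r(t)$.
- In Case 2 with $i\le f$, the first change of $\pi_n$ lies either inside the exit path or after it. In the former case $\sigma_n$ changes at a position at most $i-1$, and in the latter the change moves forward by one. So the rank decreases.
- In Case 2 with $i>f$, the first change lies inside the exit path. It keeps its position, both for rigid shapes and for $P$, so the rank does not increase. Also $\alpha'_f=\alpha_f\notin r(t)$.

The remainder of the proof is unchanged. ∎

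## 6. Safe Logics

We return to the classical conditions. In this section $AP$ is finite, and the trace of a path that ends in a deadlock is made infinite by repeating its last label. An LSTS satisfies a formula if all traces of its complete initial paths do.

An LTL$_{-X}$ formula $\varphi$ is *preserved* on a class of LSTSs if, for every LSTS in the class and every $r$ that satisfies the classical conditions, $TS\models\varphi$ is equivalent to $TS_r\models\varphi$. The implication from left to right always holds, because complete paths of $TS_r$ are complete in $TS$.

For a relation $E$ on labels, an *$E$-word* is a word whose consecutive letters are related by $E$. A set $C$ of labels is *$E$-closed* if $\lambda\in C$ and $(\lambda,\mu)\in E$ imply $\mu\in C$. We distinguish two classes of formulae.

- $\varphi$ is an *invariant* if for each label $\kappa$ there is a set $A$ of labels such that an infinite word starting with $\kappa$ satisfies $\varphi$ exactly if all its letters are in $A$.
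- $\varphi$ is *step-local* if for each label $\kappa$ there are a reflexive relation $E$ and an $E$-closed set $C$ such that an infinite word starting with $\kappa$ satisfies $\varphi$ exactly if it is an $E$-word with a letter in $C$.

**Theorem 6.1.** *A formula is preserved on deterministic LSTSs if and only if it is step-local.*

**Theorem 6.2.** *A formula is preserved on all LSTSs if and only if it is an invariant.*

In both theorems, the "only if" part needs only finite LSTSs without deadlocks. In Theorem 6.2 it also needs only strong stubborn sets.

For example, $\Box(q\Rightarrow\Box q)\wedge\Diamond q$ is step-local, but it is not an invariant. The formula $\Diamond q$ is not step-local: since $\emptyset\{q\}\emptyset^\omega$ satisfies it, $C$ would have to contain $\emptyset$. So the properties $\Diamond f$ listed as safe in [NVW21, Section 6.1] must be read as "on some path", as they are in the theorem proved there.

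We use two results from [NVW21]. Under the classical conditions, $TS$ and $TS_r$ have the same reachable deadlocks (Theorem 3.3 there) and the same reachable labels (Theorem 6.1 there). We also use that LTL$_{-X}$ formulae define $\omega$-regular languages closed under $\simeq$ [BK08], and that every non-empty $\omega$-regular language contains a lasso.

### 6.1. Deterministic LSTSs

*Proof of Theorem 6.1, "if".* Let $TS$ be deterministic and assume $TS_r\models\varphi$. Take $E$ and $C$ for $\kappa=L(\hat s)$. We use the moves of Lemma 4.3, with swaps from **D1**. In every key move we use an invisible key action, which exists by Lemma 2.2(1). Every move then keeps the final label of $\sigma$ and shortens $\sigma$ by at most one transition.

*All initial paths of $TS$ have $E$-words as traces.* Let $\sigma$ be an initial path whose last transition $s\xrightarrow{b}s'$ goes from a label $\lambda$ to a label $\mu\ne\lambda$. Then $b$ is visible. Make moves, and let $t$ be the current start state of $\sigma$. There are three possibilities.

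- A forward move on a proper prefix of $\sigma$ keeps the last transition.
- In a key move with key action $k$, let $s\xrightarrow{k}z$ and $s'\xrightarrow{k}z'$. By **D1**, both resulting exit paths have swaps. By determinism, the shorter swap is a prefix of the longer. So the new $\sigma$ ends in $z\xrightarrow{b}z'$, which again goes from $\lambda$ to $\mu$.
- In a forward move on all of $\sigma$, the action $b$ is in $r(t)$ and is enabled in $t$. By **V**, the other actions of $\sigma$ are invisible. So the first transition of the swap goes from $\lambda$ to $\mu$, and it belongs to $TS_r$.

By Lemma 2.2(2), fewer than $|S_r|$ key moves occur in a row, so the third possibility eventually arises. Since $TS_r\models\varphi$, we get $(\lambda,\mu)\in E$.

*All complete initial paths of $TS$ meet $C$.* Suppose that $\pi$ does not. As $C$ is $E$-closed, any initial path that ends in a label outside $C$ avoids $C$ altogether. If $\pi$ ends in a deadlock, then $TS_r$ reaches that deadlock and violates $\varphi$.

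If $\pi$ is infinite, make $|S_r|$ moves on its prefix of length $|S_r|$. The resulting path $\tau\sigma$ ends in a label outside $C$, so $\tau$ avoids $C$. Moreover, $\tau$ contains a cycle. Hence $TS_r$ has an infinite initial path that avoids $C$, a contradiction. ∎

*Proof of Theorem 6.1, "only if".* Let $\varphi$ be preserved and fix a label $\kappa$. Let $G$ be the set of infinite words that start with $\kappa$ and satisfy $\varphi$. If $G$ is empty, take the identity for $E$ and $C=\emptyset$.

Otherwise, call a non-empty finite word *viable* if it is a prefix of a word in $G$. Let $A$ be the set of labels that occur in words of $G$. Let $E$ consist of the identity and all pairs of consecutive letters in words of $G$. In both frames below, $a$ is invisible, so their completions satisfy the classical conditions by Lemma 5.1.

*Step 1: for viable $x$, the set $\{y\mid xy\in G\}$ depends only on the last letter of $x$.* Let $x$ and $x'$ be viable with the same last letter. By repeating that letter, we may assume that both have length $n+1\ge2$. Let $y$ and $y'$ be lassos with $xy\in G$ and $x'y'\in G$.

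Take $c$-paths $s_0\dots s_n$ and $t_0\dots t_n$ with traces $x$ and $x'$. Add $s_0\xrightarrow{a}t_0$ and $s_n\xrightarrow{a}t_n$, and attach $y'$ to $t_n$. Let $s_0$ be the initial state and the only pivot, with tail $y$.

Up to stuttering, the complete traces of $TS_r$ are $xy$ and $x'y'$. So $TS_r\models\varphi$, and hence $TS\models\varphi$. Up to stuttering, $TS$ has the trace $xy'$, so $xy'\in G$. Inclusion of $\omega$-regular languages is determined by lassos, and the claim follows by symmetry.

For $\lambda\in A$, write $G_\lambda$ for the set belonging to viable words that end in $\lambda$. Every finite $E$-word that starts with $\kappa$ is viable, by induction on its length. Indeed, if $\lambda\in A$ and $(\lambda,\mu)\in E$, then some word in $G_\lambda$ starts with $\mu$.

Define $C$ as the set of $\lambda\in A$ such that $y\in G_\lambda$ whenever $\lambda y$ is an infinite $E$-word. This set is $E$-closed. Indeed, if $\lambda\in C$, $(\lambda,\mu)\in E$ and $\mu y$ is an $E$-word, then $\mu y\in G_\lambda$, so $y\in G_\mu$. Every infinite $E$-word that starts with $\kappa$ and meets $C$ is in $G$, and every word in $G$ is an $E$-word. One implication remains.

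*Step 2: every word in $G$ meets $C$.* Otherwise $G$ contains a lasso $x\gamma^\omega$ that avoids $C$. We may assume that $x$ and $\gamma$ are non-empty and end in the same letter $\lambda$. Since $\lambda\in A\setminus C$, there is a lasso $\delta\beta^\omega\notin G_\lambda$ such that $\lambda\delta\beta^\omega$ is an $E$-word. We may assume that $\delta$ and $\beta$ are non-empty and end in the same letter $\mu$. After replacing $\gamma$ and $\beta$ by suitable powers, both have the same length $d$. Put $n=|\delta|+d$.

Take a $c$-path $z_0\dots z_{d+n}$ with trace $\lambda\gamma\delta\beta$. Add $z_d\xrightarrow{a}z_0$ and $z_{d+n}\xrightarrow{a}z_n$; both transitions keep the label. Add a $c$-path with trace $x$ that starts in the initial state, ends in $z_d$, and otherwise uses fresh states. The only pivot is $z_d$, and its tail is a lasso $y\in G_\mu$.

Up to stuttering, the complete traces of $TS_r$ are $x\gamma^\omega$ and $x\gamma^j\delta\beta y$ for $j\ge0$. All of them are in $G$, because $x\gamma^j\delta\beta$ is viable and ends in $\mu$. In $TS$, however, we can continue from $z_d$ with the actions $c^n(ac^d)^\omega$. Up to stuttering, this gives the trace $x\delta\beta^\omega\notin G$. So $\varphi$ is not preserved, a contradiction. ∎

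### 6.2. Non-Deterministic LSTSs

*Proof of Theorem 6.2.* Invariants are preserved because $TS$ and $TS_r$ have the same reachable labels.

Conversely, assume that $\varphi$ is preserved on finite LSTSs without deadlocks under strong stubborn sets. By the last claim of Lemma 5.1, the preceding proof still applies. We keep its notation. If $G$ is empty, take $A=\emptyset$. Otherwise, we show that $(\lambda,\mu)\in E$ for all $\lambda,\mu\in A$.

Choose $n\ge2$ so large that there are viable words of length $n$ ending in $\lambda$ and in $\mu$. Take a $c$-path $s_0\dots s_n$ with trace $\kappa^{n-1}\lambda\mu$, where $s_0$ is the initial state. For each $0\le i\le n$, there is a viable word of length $i+1$ that ends in $L(s_i)$. Add a fresh $c$-path $t_{i,0}\dots t_{i,i}$ with this word as its trace, and attach a lasso from $G_{L(s_i)}$ to $t_{i,i}$. Add the invisible transitions
$$s_0\xrightarrow{a}t_{i,0}\qquad\text{and}\qquad s_i\xrightarrow{a}t_{i,i}.$$

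Put $r(s_0)=\{a\}$ and $r(s)=Act$ elsewhere. Then $a$ is a key action in $s_0$, the exit path with actions $c^ia$ has a swap through $t_{i,0}$, and $s_0$ lies on no cycle. So the stubborn sets are strong and satisfy the classical conditions. All complete traces of $TS_r$ are in $G$, and hence so are those of $TS$. Thus $\kappa^{n-1}\lambda\mu$ is viable and $(\lambda,\mu)\in E$.

Since $G$ is non-empty, so is $C$. As $C\subseteq A$ is $E$-closed, it equals $A$. Hence $G$ consists of all infinite words over $A$ that start with $\kappa$. ∎

## 7. Related Work

The closest work is that of Neele, Valmari and Willemse [NVW20, NVW21]. Forward moves and key moves are the standard proof technique of [Val92, NVW21], and the argument from determinism in Section 6.1 follows [NVW21, Lemma 5.4]. Frames generalise their counter-example, in which a copy of the outside path also serves to provide a key action. Many variants of the key action conditions are known, see [VH17] for an overview. We do not regard **D2\*** and **I\*** as a contribution in themselves.

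Several authors have relaxed the visibility condition by using the formula under verification. Peled, Valmari and Kokkarinen [PVK01] let the set of visible actions shrink during the search. Jensen, Srba, Ulrik and Virenfeldt [JSUV22] use the current state of the Büchi automaton. Siegel [Sie12] admits *transparent* transitions, which change a proposition in only one direction, chosen according to its polarity in the formula. Transitions that move a state predicate in one direction also appear in stubborn set methods for reachability [KSV06]. Condition **V\*** is close in spirit to these last two ideas. The difference is that Theorem 4.1 yields full stutter-trace equivalence, so one reduction serves all LTL$_{-X}$ formulae over $AP$.

We are not aware of earlier results on the delay of label changes, on the maximality of a commutation condition, or on the exact class of formulae that the classical conditions preserve.

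## 8. Conclusion

Stubborn sets preserve stutter-trace equivalence as soon as swaps are stutter equivalent and do not delay the last change of label, given **D2\***, **I\*** and **L**. No further pair of traces can be admitted, and a weakest condition on such pairs does not exist. Without a repair, exactly the invariants are preserved, or exactly the step-local formulae if the system is deterministic.

Our optimality results concern conditions on the traces of an exit path and its swap. We do not claim that **D2\***, **I\*** or **L** are optimal, and we have not classified the sound criteria that are incomparable with $R^*$. The practical benefit of **V\*** remains to be measured.

## References

- [BK08] C. Baier and J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
- [JSUV22] P. G. Jensen, J. Srba, N. J. Ulrik and S. M. Virenfeldt. Automata-driven partial order reduction and guided search for LTL model checking. In *VMCAI 2022*. Springer, 2022.
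- [KSV06] L. M. Kristensen, K. Schmidt and A. Valmari. Question-guided stubborn set methods for state properties. *Formal Methods in System Design*, 29(3), 2006.
- [NVW20] T. Neele, A. Valmari and T. A. C. Willemse. The inconsistent labelling problem of stutter-preserving partial-order reduction. In *FoSSaCS 2020*, LNCS 12077, pages 482–501. Springer, 2020.
- [NVW21] T. Neele, A. Valmari and T. A. C. Willemse. A detailed account of the inconsistent labelling problem of stutter-preserving partial-order reduction. *Logical Methods in Computer Science*, 17(3):8:1–8:27, 2021. arXiv:2012.15704.
- [PVK01] D. Peled, A. Valmari and I. Kokkarinen. Relaxed visibility enhances partial order reduction. *Formal Methods in System Design*, 19(3), 2001.
- [Sie12] S. F. Siegel. Transparent partial order reduction. *Formal Methods in System Design*, 40(1):1–19, 2012.
- [Val92] A. Valmari. A stubborn attack on state explosion. *Formal Methods in System Design*, 1(4):297–322, 1992.
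- [VH17] A. Valmari and H. Hansen. Stubborn set intuition explained. *Transactions on Petri Nets and Other Models of Concurrency* XII, pages 140–165. Springer, 2017.
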